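# Sparser saturated simple and $k$-simple topological graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_k(n)$ be the minimum number of edges in a saturated $k$-simple topological graph on $n$ vertices. We prove that $2n\le s_1(n)\le 4n-10$; the best previous bounds were $1.5n$ and $7n$. For every $k\ge2$ we prove that $s_k(n)<5.5n$; the previous upper bounds ranged from $7n$ to $14.5n$. For large $k$ and $n$ we prove that $s_k(n)\le 2n+12$. The last construction is disconnected, which answers a question of Kynčl, Pach, Radoičić and Tóth.

## 1. Introduction

A drawing of a graph, or topological graph, is *$k$-simple* if its edges are simple arcs and any two of them have at most $k$ common points, each a common endpoint or a proper crossing. *Simple* means $1$-simple. A $k$-simple drawing is *saturated* if no two non-adjacent vertices can be joined by a new edge so that it stays $k$-simple. Let $s_k(n)$ be the minimum number of edges in a saturated $k$-simple drawing on $n$ vertices. As in [2], complete drawings count as saturated. Our constructions are non-complete for all $n\ge9$.

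Kynčl, Pach, Radoičić and Tóth [4] proved that $1.5n\le s_1(n)\le17.5n$, and that $n\le s_k(n)\le16n$ for $k\ge2$, with better upper bounds for larger $k$. Hajnal, Igamberdiev, Rote and Schulz [2] improved the upper bounds for $k=1,2$. To our knowledge, the best previous upper bounds are these:

| $k$ | 1 | 2 | 3 | 4 | 5 | 6, 8, 10 | 7 | 9, $\ge 11$ |
|---|---|---|---|---|---|---|---|---|
| bound | $7n$ | $14.5n$ | $14.5n$ | $13.5n$ | $13n$ | $9.5n$ | $10n$ | $7n$ |
| source | [2] | [2] | [4] | [4] | [4] | [4] | [4] | [4] |

We improve every entry of this table, and also the lower bound for $k=1$.

**Theorem 1.** For every $n\ge5$,
$$2n\le s_1(n)\le 4n-10.$$
Moreover, every saturated simple drawing with at least five vertices has minimum degree at least $4$.

The degree bound is best possible, since vertices of degree $4$ occur [2].

**Theorem 2.** For every $k\ge2$ and every $n\ge 1$, we have $s_k(n)<5.5n$.

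**Theorem 3.** Let $k\ge1750$. For every $q\ge32$, the disjoint union of $q$ copies of $K_5$ has a saturated $k$-simple drawing. For every $n\ge160$, we have $s_k(n)\le2n+12$.

Problem 1(ii) of [4] asks whether a saturated $k$-simple drawing can be disconnected for some $k$. Theorem 3 shows that it can.

We use the spirals and grid blocks of [4] and the cloning operation of [2]. The only result quoted without proof is the following one from [4, Section 5]: *every saturated simple drawing with at least four vertices has minimum degree at least $3$.*

## 2. Conventions and tools

We draw on the sphere, which makes no difference to saturation. We often view the sphere as a horizontal cylinder with one point added at each end.

As usual, no three edges cross at one point, and new curves avoid existing crossings. This loses no generality. A multiple crossing can be resolved inside a small disk, and a curve through that disk can be rerouted along its boundary without crossing any edge more often.

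A new edge $uv$ may cross each edge at most $k$ times, and each edge incident to $u$ or $v$ at most $k-1$ times. A non-adjacent pair is *blocked* if it cannot be joined in this way. Blocked pairs stay blocked when edges are added, and every drawing extends to a saturated one. So for an upper bound it suffices to give a $k$-simple drawing in which all but few pairs are blocked.

**Rings.** A *ring* is a closed curve, made of pieces of edges, that winds once around the cylinder or around a given annulus. A curve from a point to the left of a ring to a point to its right crosses the ring an odd number of times. Rings are *separate* if any two share only finitely many points. The crossings of a new edge with separate rings are distinct.

**Twists.** Suppose that the drawing inside an annulus consists of disjoint arcs joining the two boundary circles. Choose coordinates in which these arcs are radial. To *twist* some of them $\tau$ times, replace them by parallel spirals with the same ends that make $\tau$ full turns. Each twisted arc then crosses each untwisted arc $\tau$ times, and no other crossings are created. Between consecutive crossings, two such arcs form a ring. This gives the following observation of [4].

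> **(T)** A curve that traverses the annulus crosses any twisted arc and any untwisted arc at least $\tau-1$ times in total.

**Cloning.** To *clone* a vertex $v$, place a new vertex $v'$ close to it. For each edge $vw$, draw an edge $v'w$ that goes around $v$ until it reaches $vw$, and then follows $vw$ without crossing it. The new edges can be drawn so that they do not cross one another near $v$.

The edge $v'w$ has no more common points with any other edge than $vw$ has, since a crossing near $v$ replaces the common endpoint $v$. So cloning preserves $k$-simplicity. It also preserves the property that adjacent edges do not cross. Deleting either $v$ or $v'$ gives a drawing isotopic to the original one.

## 3. The upper bound in Theorem 1

Let $N=n-1$. On the cylinder $\mathbb R\times(\mathbb R/3\mathbb Z)$, put $v_i=(i,0)$ for $1\le i\le N$. The last vertex $z$ is the point at the right end of the cylinder. Fix numbers $2>h_1>\dots>h_N>1$. Draw the following polygonal edges whenever both endpoints exist.

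* The edge $p_i=v_iv_{i+3}$ has a *stem* from $(i,0)$ to $(i,2)$, then a *slant* to $(i+1.5,3)=(i+1.5,0)$, and then an *arch* through $(i+2.25,1)$ to $(i+3,0)$.
* The edge $q_i=v_iv_{i+2}$ has a stem from $(i,0)$ to $(i+0.1,2)$, and then a slant to $(i+2,3)=v_{i+2}$.
* The edge $r_i=v_iz$ has a stem from $(i,0)$ to $(i+0.2,h_i)$, and then a horizontal ray to the right.

Stems do not cross each other. The slants lie in the band $2\le y\le3$ and have the same order on both of its boundary circles, so they are disjoint. The complete list of crossings is therefore as follows:

* the ray of $r_i$ crosses the stems of $p_j$ and $q_j$ for all $j>i$;
* the arch of $p_i$ crosses the stems of $p_{i+2}$, $q_{i+2}$ and $r_{i+2}$;
* the arches of $p_i$ and $p_{i+1}$ cross at $x=i+2.75$.

Each listed pair of edges crosses once and has no common endpoint. Hence the drawing is simple.

**Claim.** If $b\ge a+4$, then the pair $v_a,v_b$ is blocked.

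*Proof.* Put $f_i=p_i$ for $a\le i\le b-3$, and put $f_{b-2}=q_{b-2}$. For $a+1\le i\le b-3$, define a closed curve $Z_i$ as follows.

1. Start at the crossing of $r_a$ with the stem of $f_i$.
2. Follow $f_i$ upward, through its slant and onto its arch, until it crosses the arch of $f_{i-1}$ at $x=i+1.75$.
3. Follow the arch of $f_{i-1}$ to the left until it crosses the stem of $f_{i+1}$.
4. Go up this stem to $r_a$, and return along $r_a$ to the start.

The curve $Z_i$ winds once around the cylinder and lies in $i\le x\le i+1.75$. So it is a ring between $v_a$ and $v_b$.

These rings are separate. On the stem of $f_i$, the ring $Z_i$ uses the part above $r_a$, while $Z_{i-1}$ uses a part below $r_a$. On the arch of $f_i$, the ring $Z_i$ uses the part with $x\le i+1.75$, while $Z_{i+1}$ uses a part with $x\ge i+2$. On $r_a$, the rings use consecutive intervals.

A new edge $v_av_b$ must therefore cross the edges $r_a,f_a,\dots,f_{b-2}$ at least $b-a-3$ times in total. It cannot cross $r_a$ or $f_a$, which are incident to $v_a$. It cannot cross $f_{b-3}$ or $f_{b-2}$, which are incident to $v_b$. Only $b-a-4$ edges remain, so one of them would be crossed twice. ∎

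Thus every edge of a saturated extension either contains $z$ or has the form $v_av_b$ with $|a-b|\le3$. There are
$$N+(N-1)+(N-2)+(N-3)=4n-10$$
such pairs. This proves the upper bound.

For $b=a+4$, the obstruction consists of two paths of length two. Such an obstruction was found by Eggleton [1] and by Kynčl [3]; see [5] for the history.

## 4. The lower bound in Theorem 1

All drawings in this section are simple. Fix a vertex $u$, and let $S$ be the union of the edges at $u$, including their endpoints. An arc starting at $u$ is *good* if it passes through no vertex, meets $S$ only in $u$, and has at most one common point with every other edge. A good arc that ends at a vertex can be added as a new edge.

We write $e[p,q]$ for the part of an edge $e$ between $p$ and $q$, with round brackets for omitted ends.

**Lemma 4.** Let $R$ be a closed disk bounded by two arcs $\alpha,\beta$ from $u$ to a point $t$. Suppose that $u$ is the only vertex on the boundary, and that each of $\alpha,\beta$ crosses every edge at most once. Assume that one of the following holds.

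**(a)** $R\cap S=\{u\}$, the point $t$ is on no edge, and $R$ has a vertex in its interior.

**(b)** $R\cap S$ consists of $u$ and an arc $\theta$ from $t$ to a vertex inside $R$. No edge crossing $\alpha\setminus\{t\}$ meets $\theta$. Some edge enters $R$ through $\alpha\setminus\{t\}$ and ends without leaving $R$.

Then $R$ contains a good arc from $u$ to another vertex.

*Proof.* We use induction on the number of edges meeting $R$.

Suppose first that no edge crosses $\alpha\setminus\{t\}$. Then (a) holds, and every edge crosses $\partial R$ at most once. Go from $u$ inside $R$ towards an interior vertex, and stop on first meeting the drawing. If this point is not a vertex, continue alongside the edge just met to an endpoint, without leaving $R$. The resulting arc is good.

Otherwise, let $h$ be the first edge crossed by $\alpha$, and follow $h$ into $R$. It does not meet $S$ there. If $h$ ends before leaving $R$, then an arc alongside $\alpha$ and $h$ is good.

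So assume that $h$ leaves $R$, necessarily through $\beta$. Then $h\cap R$ is a single arc. It cuts off a disk $\Delta$ containing $u$. We have $\Delta\cap S=\{u\}$, and the side of $\Delta$ on $\alpha$ is uncrossed.

If $\Delta$ has an interior vertex, shrink $\Delta$ slightly so that it misses $h$. Its boundary then consists of an arc following $\alpha$ and $h$, and an initial part of $\beta$. Case (a) applies by induction.

Suppose finally that $\Delta$ has no interior vertex. Delete the edge $h$ but keep its endpoints. The hypotheses on $R$ still hold. By induction there is an arc $\gamma\subset R$ from $u$ to a vertex that is good in the smaller drawing. That vertex lies outside $\Delta$.

Every edge crossing $h\cap R$ must continue through $\Delta$ to $\beta$, and so cuts $\Delta$ in two. Hence a subarc of $\gamma$ in $\Delta$ with both ends on $h$ crosses every edge that crosses $h$ between those ends. Replace each such subarc by an arc alongside $h$, just outside $\Delta$. No edge is crossed more often than before, and $h$ is now crossed exactly once. Removing loops gives a good arc in the original drawing. ∎

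**Lemma 5.** Let $u$ have degree $3$ in a saturated simple drawing. Let $H$ be the subdrawing induced by $u$ and its neighbours. If an edge $e$ at $u$ is crossed by no edge of $H$, then $e$ has no common point with any edge outside $H$.

*Proof.* Suppose otherwise. Let $p$ be the first point of $e$, starting from $u$, that lies on an edge $g\notin H$. It is either a crossing or the other endpoint of $e$. Choose an endpoint $w$ of $g$ outside $H$. If possible, choose it so that $g(p,w]$ misses $S$.

Let $p'\in g[p,w]$ lie on an edge $e'$ at $u$. Call $p'$ *clear* if no edge other than $e'$ and $g$ meets both $e'(u,p']$ and $g(p',w]$. The point $p$ is clear. Let $p_1$ be the last clear point on $g[p,w]$, and let $e_1$ be the edge at $u$ containing it.

If $g(p_1,w]$ misses $S$, draw an arc alongside $e_1[u,p_1]\cup g[p_1,w]$ that crosses neither $e_1$ nor $g$. This arc is good, contradicting saturation.

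So let $p_2$ be the next point of $S$ on $g(p_1,w]$. It is a crossing of $g$ with a second edge $e_2$ at $u$. The third edge $e_3$ at $u$ meets the simple closed curve
$$Z=e_1[u,p_1]\cup g[p_1,p_2]\cup e_2[p_2,u]$$
only in $u$. Let $R_0$ be the closed disk bounded by $Z$ that does not contain $e_3$. At a corner of $Z$ that is a crossing, the two edges continue to the same side of $Z$. By simplicity, these continuations never meet $Z$ again.

We claim that $e_1$ does not continue into $R_0$. This is trivial if $p_1$ is a vertex. Otherwise, the part of $g$ before $p_1$ meets $S$: it does so at $p$ if $p\ne p_1$, and by the choice of $w$ if $p=p_1$. It can meet $S$ only on $e_3$, so it lies outside $R_0$. Hence the continuation of $e_1$ lies outside as well.

Shrink $R_0$ slightly to a disk $R$, keeping $u$ on its boundary. Let $\alpha$ be the part of $\partial R$ following $e_2[u,p_2]$. Let $\beta$ be the part following $e_1[u,p_1]\cup g[p_1,p_2]$. Both arcs cross every edge at most once; for $\beta$ this holds because $p_1$ is clear.

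Suppose that $g$ and $e_2$ continue into $R_0$ at $p_2$. Then both end inside $R_0$. Coming along $\alpha$ and passing around $p_2$, the boundary of $R$ crosses first $g$ and then $e_2$. Take the latter crossing as the common end $t$ of $\alpha$ and $\beta$, and let $\theta$ be the rest of $e_2$. Every edge crossing $\alpha\setminus\{t\}$ crosses $e_2(u,p_2]$, and so misses $\theta$. Thus Lemma 4(b) applies, contradicting saturation.

So $g$ and $e_2$ continue outside $R_0$. By Lemma 4(a), $R_0$ has no interior vertex. Every edge crossing $e_2(u,p_2)$ must therefore meet $Z$ again, either in $e_1(u,p_1]$ or in $g[p_1,p_2)$. In the first case it misses $g(p_2,w]$ because $p_1$ is clear. In the second case it misses $g(p_2,w]$ by simplicity. Hence $p_2$ is clear, contradicting the choice of $p_1$. ∎

*Proof of the lower bound.* Consider a saturated simple drawing with $n\ge5$. By [4], all degrees are at least $3$. Suppose that $u$ has degree $3$, and define $H$ as in Lemma 5.

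A simple drawing on four vertices has at most one crossing. Indeed, suppose that $ab$ crosses $cd$ at $x$. Then $b$ and $d$ lie on the same side of the triangle $axc$, so $bd$ cannot cross $ac$. Likewise $bc$ cannot cross $ad$.

Hence at least two edges at $u$ are uncrossed in $H$. By Lemma 5, their other endpoints have all their neighbours in $H$, and so have degree $3$. Thus $H=K_4$. The fourth vertex is joined to one of these three vertices by an edge that is uncrossed in $H$. By Lemma 5, it also has degree $3$. Applying Lemma 5 at all four vertices shows that every edge uncrossed in $H$ is uncrossed in the whole drawing.

A fifth vertex lies in some face of $H$. This face is bounded either by a cycle of uncrossed edges, or by one uncrossed edge and two pieces of edges meeting at the crossing of $H$. Shrink the face slightly, keeping one vertex of $H$ on its boundary. Apply Lemma 4(a) at that vertex, taking $t$ near the crossing in the second case. This gives a new edge, a contradiction.

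So the minimum degree is at least $4$, and there are at least $2n$ edges. ∎

## 5. Proof of Theorem 2

For $n\le8$ we have $\binom n2<5.5n$. Assume $n\ge9$ and put $g=\lceil n/4\rceil$. We construct groups $Y_1,\dots,Y_g$ of four vertices each, such that vertices in non-consecutive groups are blocked.

### 5.1 The drawing

Place blocks $A_1,B_1,A_2,\dots,B_{g-1},A_g$ on the cylinder from left to right.

Consider four $x$-monotone curves in a block. In a *round*, the curves are split into two pairs of cyclic neighbours, and each pair crosses either once or twice in succession. If two consecutive rounds use different pairings, then the four pieces between them form a ring.

**The blocks $A_j$.** Each $A_j$ is a copy of $[0,1]\times(\mathbb R/4\mathbb Z)$. It contains two *rising strands*, $y=2kx$ and $y=2+2kx$, and two *falling strands*, $y=1-2kx$ and $y=3-2kx$. This is a grid block of [4]. Each rising strand crosses each falling strand $k$ times. The crossings form $2k$ rounds with alternating pairings.

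The group $Y_j$ consists of the left ends of the rising strands and the right ends of the falling strands. We call these the *rising* and *falling* vertices.

The four strand ends on a boundary circle of $A_j$ are its *ports*. They cut the circle into four gaps. Two opposite gaps lie between strands that cross in the nearest round; call these the *closing gaps*. The two ends of each of the other gaps form a *port pair*. A port pair contains one port of a rising strand and one port of a falling strand. We regard a vertex as belonging to a port pair when its strand ends there.

**The blocks $B_j$.** Let $P,Q$ be the port pairs on the left boundary of $B_j$, and let $P',Q'$ be those on its right boundary. For the moment, regard each pair as a single point. Draw four $x$-monotone curves
$$a=PP',\qquad b=PQ',\qquad c=QQ',\qquad d=QP'$$
with the rounds listed below. Tuples give cyclic orders, and an exponent $2$ means that the pair crosses twice.

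For $k=2$, use the single round
$$(a,b,d,c)\xrightarrow{(ac)^2,\;bd}(a,d,b,c).$$
For $k\ge3$, first repeat the two rounds
$$(a,b,d,c)\xrightarrow{ac,\;bd}(c,d,b,a)\xrightarrow{ab,\;cd}(a,b,d,c)$$
a total of $k-2$ times. Then finish with
$$(a,b,d,c)\xrightarrow{ac,\;(bd)^2}(c,b,d,a)\xrightarrow{ad,\;(bc)^2}(c,b,a,d)\xrightarrow{ab,\;cd}(d,a,b,c).$$

For $k\ge3$, the adjacent pairs $ab,cd,ad,bc$ cross $k-1,k-1,1,2$ times, respectively. The non-adjacent pairs $ac,bd$ cross $k-1$ and $k$ times. For $k=2$, adjacent curves do not cross. In both cases we have a $k$-simple drawing of a $4$-cycle.

Let $\rho$ be the number of rounds. Thus $\rho=1$ for $k=2$, and $\rho=2k-1$ for $k\ge3$. Consecutive pairings are different, even when we include the pairing $ab,cd$ at the left endpoints and the pairing $ad,bc$ at the right endpoints. So the $4$-cycle contains separate rings $Z_0,\dots,Z_\rho$. The ring $Z_0$ passes through $P,Q$, and $Z_\rho$ passes through $P',Q'$.

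Clone the four points one after another, keeping each clone on its boundary circle. Slide the two copies of each point to the two ports of its pair. This gives a $k$-simple drawing of $K_{4,4}$ in $B_j$, in which each of $a,b,c,d$ has become a thin *cable* of four edges.

Finally, whenever an endpoint lies at a port that is not a vertex, drag it along its strand to the vertex at the other end. Its four edges follow the strand closely without crossing one another. We have now joined $Y_j$ completely to $Y_{j+1}$. The strands themselves are not edges.

Call an edge *rising* or *falling in $A_j$* if it follows a strand of that type there. Falling edges come from $Y_{j-1}$, and rising edges go to $Y_{j+1}$. A rising edge and a falling edge of $A_j$ cross $k$ times and have no common endpoint. Any other two edges from different blocks $B_j$ have at most an endpoint in common. So the drawing is $k$-simple.

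Choose one vertex from each of the four port pairs of $B_j$. The four edges between the chosen vertices contain separate rings $Z_0,\dots,Z_\rho$ as above. The ring $Z_0$ contains all their parts in $A_j$, and $Z_\rho$ contains all their parts in $A_{j+1}$.

**Extra twists for $k=2$.** For a vertex $u$ of the pair $P$, define three edges at $u$:

* $e_1$ goes to the falling vertex of $Q'$;
* $e_2$ goes to the falling vertex of $P'$;
* $e_3$ goes to the rising vertex of $P'$.

For $u$ in $Q$, exchange $P'$ and $Q'$. For the vertices of $P'$ and $Q'$, make the mirror-image definitions, exchanging left with right and rising with falling. Each vertex now has at most two triples of edges, one on each side.

In a thin annulus inside a tiny disk around $u$, twist a set of its edges once. From each triple, the set contains either just $e_2$, or just $e_1$ and $e_3$. These two options turn $e_2$ in opposite directions relative to $e_1,e_3$. Choose the option in which $e_2$, followed inwards, crosses first $e_1$ and then $e_3$. Adjacent edges did not cross before, so the drawing stays $2$-simple.

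### 5.2 Non-consecutive groups are blocked

Suppose that a new edge $\gamma$ joins $u\in Y_i$ to $v\in Y_m$, where $m\ge i+2$. Let $i<j<m$.

A *falling pair* $E$ in $A_j$ consists of one edge following each falling strand. A *rising pair* $F$ is defined in the same way. For either kind of pair, let $N_j(\cdot)$ count the crossings of $\gamma$ with the two edges between their ports and their vertices in $Y_j$. Put
$$\ell_j=\min_E N_j(E),\qquad r_j=\min_F N_j(F).$$

Given $E$ and $F$, the *core* of one of their four edges is its part between its first and last crossings with the other pair. Its *stub* is the part between the core and its vertex in $Y_j$. Write $\operatorname{core}(E)$, $\operatorname{stub}(E)$, and likewise for $F$, for the numbers of crossings of $\gamma$ with these parts. The cores form $2k-1$ separate rings, so
$$\operatorname{core}(E)+\operatorname{core}(F)\ge2k-1,\qquad\text{and hence}\qquad \ell_j+r_j\ge2k-1.\tag{1}$$

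Next we show that
$$r_j+\ell_{j+1}\le2k-1\qquad(i<j<m-1).\tag{2}$$
Take the four edges from the rising vertices of $Y_j$ to the falling vertices of $Y_{j+1}$. They split into two matchings. Each matching is a rising pair in $A_j$ and a falling pair in $A_{j+1}$. So $\gamma$ crosses their ring $Z_0$ at least $2r_j$ times, and by parity at least $2r_j+1$ times. It crosses $Z_\rho$ at least $2\ell_{j+1}$ times. The total is at most $4k$, which gives (2).

**Lemma 6.** In $A_{i+1}$ there is a falling pair $E$ such that, for every rising pair $F$,
$$\operatorname{core}(E)+\operatorname{stub}(E)\le k-1+\operatorname{stub}(F).\tag{3}$$

*Proof for $k\ge3$.* Take $u$, a vertex of $Y_i$ in the other left port pair of $B_i$, and the two falling vertices of $Y_{i+1}$. Two of the four edges between them are incident to $u$. So $\gamma$ crosses these four edges at most $4k-2$ times.

Their rings $Z_1,\dots,Z_{2k-1}$ lie between $u$ and $v$. By parity, the last ring is crossed at least $2\ell_{i+1}+1$ times. Therefore
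$$(2k-2)+(2\ell_{i+1}+1)\le4k-2.$$
It follows that $\ell_{i+1}\le k-1$. Any pair $E$ attaining this minimum satisfies (3).

*Proof for $k=2$.* By symmetry, assume that $u$ belongs to $P$. Let $e_1,e_2,e_3$ be its triple in $B_i$, and let $U$ be its tiny disk. These three edges cut the region between $\partial U$ and the left boundary of $A_{i+1}$ into sectors $S_{12},S_{13},S_{23}$, named after their bounding edges. The sector $S_{23}$ is a thin strip in the cable $a$. The sector $S_{13}$ ends in a closing gap.

The choice of the twist has two consequences inside $U$.

* The arc $\partial U\cap S_{12}$ is cut off from $u$, and from the rest of $\partial U$, by $e_1\cup e_2$.
* The arc $\partial U\cap S_{13}$ is cut off from $u$, and from the rest of $\partial U$, by $e_1\cup e_2\cup e_3$.

Let $h$ be an edge of the cable $c$ that ends at the falling vertex of $Q'$. Two disjoint subarcs of $h$ cut across $S_{23}$. If $\gamma$ crosses both, then it crosses $h$ nowhere else. Since $\gamma$ crosses $e_2$ at most once, the pair $E=\{h,e_2\}$ then satisfies (3).

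Otherwise, let $\sigma$ be one of these two subarcs that $\gamma$ avoids, and put $E=\{e_1,e_2\}$. Suppose that (3) fails for some $F$. Each of $e_1,e_2$ is crossed at most once. Hence $\operatorname{stub}(F)=0$, and $\gamma$ crosses neither $e_1$ nor $e_2$ between $u$ and its core.

The arc $\sigma$ splits $e_3$ into an initial part $e_3^-$ and a final part $e_3^+$. Let $S^-$ be the part of $S_{23}$ between $U$ and $\sigma$. If $\gamma$ did not cross $e_3^-$, it could not leave $U\cup S^-$. So it crosses $e_3^-$.

Let $w$ be the other endpoint of $e_3$, and let $f\in F$ be the edge starting at $w$. Let $T$ be the triangle in $A_{i+1}$ bounded by the closing gap, $e_1$ and the stub of $f$. The curve $\gamma$ must leave
$$U\cup S^-\cup S_{13}\cup T.$$
The boundary of this region consists of $\partial U\cap S_{12}$, parts of $e_1,e_2$ before their cores, $\sigma$, the stub of $f$, and $e_3^+$. The twist at $w$ creates no opening, because $e_3\cup f$ still forms a connected barrier across the tiny disk at $w$. So $\gamma$ must cross $e_3^+$ as well.

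Thus $\gamma$ crosses $e_3$ twice and shares the endpoint $u$ with it, a contradiction. ∎

The mirror image of this proof gives a rising pair $F$ in $A_{m-1}$ such that, for every falling pair $E$,
$$\operatorname{core}(F)+\operatorname{stub}(F)\le k-1+\operatorname{stub}(E).\tag{4}$$

If $m=i+2$, add (3) and (4). This gives $\operatorname{core}(E)+\operatorname{core}(F)\le2k-2$, contradicting (1).

If $m>i+2$, then (1) and (3) give $\operatorname{core}(F)+\operatorname{stub}(F)\ge k$ for every rising pair $F$ in $A_{i+1}$. Thus $r_{i+1}\ge k$. Applying (2) and (1) alternately gives
$$\ell_{i+2}\le k-1,\quad r_{i+2}\ge k,\quad\dots,\quad \ell_{m-1}\le k-1.$$
But (1) and (4) give $\ell_{m-1}\ge k$. This contradiction shows that $u,v$ are blocked.

### 5.3 Counting

There are $6g+16(g-1)=22g-16$ pairs that lie in one group or in consecutive groups.

Delete $\delta=4g-n\le3$ vertices from $Y_1\cup Y_g$. In these two groups, keep at least one vertex of each port pair facing the adjacent block $B_j$. The argument above still applies. A saturated extension has at most
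$$22g-16-\delta<22g-5.5\delta=5.5n$$
edges. ∎

## 6. Proof of Theorem 3

Let $G$ be the disjoint union of $q\ge32$ copies of $K_5$. Its vertices are the pairs $(a,x)$, where $a\in\{0,\dots,q-1\}$ is the component and $x\in\mathbb Z_5$. Order the vertices first by $x$ and then by $a$.

Each edge will be routed past certain vertices of other components. We say that it *guards* them.

**Lemma 7.** The guarding relation can be chosen with the following properties.

1. An edge guards no vertex of its own component, and at most one vertex of every other component.
2. For $u,v$ in different components, exactly one of the following holds: some edge at $u$ guards $v$, or some edge at $v$ guards $u$.
3. Any two vertices in different components are guarded by a common edge.
4. The vertices guarded by an edge form at most $16$ intervals of the vertex order.

*Proof.* Define an odd function $\varphi:\mathbb Z_q\to\mathbb Z_5$ by $\varphi(\pm t)=\pm2^t$ for $1\le t\le7$, and $\varphi=0$ elsewhere.

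For every $b\ne a$, let the *side* $\{(a,x),(a,x+1)\}$ guard the vertex
$$\bigl(b,\;x+2+\varphi(b-a)\bigr).$$
If $b<a$, let the *diagonal* $\{(a,x),(a,x+2)\}$ guard this vertex too. Property 1 is immediate.

For property 2, let $u=(a,x)$ and $v=(b,y)$ with $a<b$. Put $\delta=y-x-\varphi(b-a)$. An edge at $u$ guards $v$ exactly when $\delta\in\{1,2\}$. An edge at $v$ guards $u$ exactly when $\delta\in\{0,-1,-2\}$. These two sets partition $\mathbb Z_5$.

For property 3, name the vertices $u=(a,x)$ and $v=(b,y)$ so that $b\equiv a+d\pmod q$ with $1\le d\le q/2$. For $1\le t\le8$, the component $a-t\pmod q$ differs from $a$ and $b$. One of its sides guards $u$, and the same side guards
$$\bigl(b,\;x+\varphi(t+d)-\varphi(t)\bigr).$$
It suffices to show that the difference $\varphi(t+d)-\varphi(t)$ takes all five values. Note that $t+d\le q-8$.

* For $t=8$, the difference is $0$.
* If $d\le3$, then $t=1,2,3,4$ give $(2^d-1)2^t$, which runs through all nonzero residues.
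* If $d\ge4$, then $t=4,5,6,7$ give $-2^t$, which again runs through all nonzero residues.

For property 4, consider an edge of component $a$. The $14$ components $a\pm1,\dots,a\pm7$ contribute at most one guarded vertex each. All other guarded vertices have the same second coordinate, and they form at most two intervals. ∎

**An initial drawing.** Put $N=5q$, and place the vertices in order at $(1,0),\dots,(N,0)$. Give the edges distinct numbers $\eta\in(0.1,0.2)$.

To draw an edge with number $\eta$ between positions $i<j$, start with the boundary of the rectangle
$$[-\eta,\,N+1+\eta]\times[-1-\eta,\,1+\eta].$$
Remove the part of its bottom side between $x=i+\eta$ and $x=j+\eta$. Join the two loose ends to $(i,0)$ and $(j,0)$ by segments.

For every maximal interval $[p,p']$ of positions guarded by the edge, lower the top side to height $\eta$ over $[p-\frac13,p'+\frac13]$. Use linear transitions over $[p-\frac23,p-\frac13]$ and $[p'+\frac13,p'+\frac23]$.

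The original rectangles are nested. Two edges cross at most twice below the $x$-axis. Above it, they cross only in transition intervals, at most once in each. Each edge has at most $32$ transition intervals. So any two edges cross at most $66$ times.

The disk of radius $1/3$ around a vertex $w$ contains the four edges at $w$, as radii. It also contains one horizontal chord for each edge guarding $w$, and nothing else.

**The twists.** Put $\tau=\lfloor(k-67)/2\rfloor$. At every vertex $w$, do the following.

* In the *outer annulus*, between radii $1/4$ and $1/3$, twist the four edges at $w$ a total of $\tau$ times. Each guard of $w$ has two untwisted arcs in this annulus. So it gains $2\tau$ crossings with each edge at $w$.
* Number the edges at $w$ from $1$ to $4$. Choose three disjoint *inner annuli* around $w$, within radius $0.1$. In these annuli, twist the sets $\{1,2\}$, $\{1,3\}$ and $\{1,4\}$, respectively, $\tau$ times each. Any two edges at $w$ gain exactly $2\tau$ crossings.

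Adjacent edges gain crossings only at their common endpoint. For non-adjacent edges $e,f$, properties 1 and 2 show that at most one of their four endpoints is guarded by the other edge. Thus any two edges have at most $66+2\tau+1\le k$ common points, and the drawing is $k$-simple.

**Saturation.** Suppose that a new edge $\gamma$ joins vertices $u,v$ in different components. By Lemma 7, we may assume that an edge $e$ at $u$ guards $v$. There is also an edge $g$ that guards both $u$ and $v$. Put
$$m=\tau-1,\qquad X=4(k-1)-6m,\qquad Y=2m-\frac X2 .$$
Since $m\ge(k-70)/2$, we have
$$Y=5m-2(k-1)\ge \frac k2-173.$$

Let $w\in\{u,v\}$. The curve $\gamma$ crosses the four edges at $w$ at most $4(k-1)$ times in total. By (T), applied to two disjoint pairs of these edges, at least $2m$ of the crossings lie in each inner annulus of $w$. Hence at most $X$ of them lie anywhere else.

Let $x_w$ be the number of these crossings in the outer annulus of $w$. Some edge at $w$ is crossed at most $x_w/4$ times there. Apply (T) to this edge and to each of the two arcs of a guard. It follows that, in the outer annulus of $w$, the curve $\gamma$ crosses every guard of $w$ at least
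$$2m-\frac{x_w}{2}\tag{5}$$
times.

We have $x_v\le X$. By (5), $\gamma$ crosses each of $e$ and $g$ at least $Y$ times near $v$. Since $e$ is an edge at $u$, this gives $x_u\le X-Y$. By (5) again, $\gamma$ crosses $g$ near $u$ at least
$$2m-\frac{X-Y}{2}=\frac32Y$$
times. Altogether, $\gamma$ crosses $g$ at least
$$\frac52Y\ge\frac54k-432.5>k$$
times, because $k\ge1750$. This is a contradiction, so the drawing of $G$ is saturated.

**Other values of $n$.** Write $n=5q+r$ with $0\le r\le4$. Clone $r$ vertices in distinct components. Any two vertices in different components lie in a subdrawing isotopic to the original drawing, so they remain blocked. A saturated extension therefore has at most
$$10q+5r=2n+3r\le2n+12$$
edges. ∎

## 7. Open questions

For $k\ge2$ we have not improved the lower bound $s_k(n)\ge n$ of [4]. For large $k$ and $n$, the remaining range is $n\le s_k(n)\le2n+12$.

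For $k=1$, we do not know whether $4n-10$ is the exact value, or whether a saturated simple drawing can be disconnected.
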